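\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{thm}
\def\codim{\operatorname{codim}}
\def\cone{\operatorname{cone}}
\def\curv{\operatorname{curv}}
\def\cx{\operatorname{cx}}
\def\D{\mathcal{D}}
\def\Dfl{\mathcal{D}_{\mathrm{fl}}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\gcurv{\operatorname{gcurv}}
\def\gdim{\operatorname{Gdim}}
\def\ge{\geqslant}
\def\Hom{\operatorname{Hom}}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\mod{\operatorname{mod}}
\def\pd{\operatorname{pd}}
\def\red{\operatorname{\mathsf{red}}}
\def\RHom{\operatorname{\mathbf{R}Hom}}
\def\soc{\operatorname{Soc}}
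\def\syz{\mathrm{\Omega}}
\def\T{\mathcal{T}}
\def\thick{\operatorname{thick}}
\def\tr{\operatorname{Tr}}
\def\ttor{\widehat{\mathrm{Tor}}{}}
\def\ured{\operatorname{\mathsf{{}^\ast\!red}}}
\def\Z{\mathbb{Z}}
\begin{document}
\allowdisplaybreaks
\title{On reducing projective dimension and growth of Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $R$ be a commutative noetherian local ring, and let $M$ be a finitely generated $R$-module of reducing projective dimension $r$, where $0<r<\infty$.
First, we prove that the $n$th Betti number of $M$ eventually lies between constant multiples of $\gamma^n$ and $n^{r-1}\gamma^n$, where $\gamma\ge1$ is determined by the growth of the cohomology of $M$ with coefficients in the Koszul complex of $R$.
In particular, $M$ has complexity at most $r$ if it has finite Gorenstein dimension.
We deduce that $R$ is a complete intersection if and only if all finitely generated $R$-modules have finite reducing projective dimension, which answers a question of Araya and Celikbas.
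Next, we show that over artinian Gorenstein rings the reducing and upper reducing projective dimensions of a module of complexity $c\ge1$ can take every finite value at least $c$.
\end{abstract}
\maketitle

\section{Introduction}

Reducing projective dimension is an invariant of modules due to Araya and Celikbas \cite{AC}, modeled on the reducible complexity of Bergh \cite{B}.
The purpose of this paper is to determine how it controls Betti numbers.

Throughout, $(R,\m,k)$ is a commutative noetherian local ring and modules are finitely generated.
We write $\red_RM$ for the reducing projective dimension of an $R$-module $M$, and $\cx_RM$ for its complexity.
Araya and Takahashi define the upper reducing projective dimension $\ured_RM\ge\red_RM$.
They prove that
$$
\cx_RM\le\ured_RM,
$$
with equality when $M$ has reducible complexity \cite[Theorem 1.3]{AT}.
They also observe that the inequality fails for $\red_RM$, since a module of finite reducing projective dimension can have infinite complexity \cite[Example 3.9]{AT}.
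Celikbas, Dey, Kobayashi and Matsui \cite[Corollary 4.3]{CDKM} obtain $\cx_RM\le\red_RM$ under the assumption that $\cx_RM$ is finite.
It remains to decide when the complexity is finite, and what happens when it is not.

Let $K$ be the Koszul complex on a minimal system of generators of $\m$.
We call
$$
\gcurv_RM=\limsup_{n\to\infty}\ell_R(\Ext_R^n(M,K))^{1/n}
$$
the {\em Gorenstein curvature} of $M$.
It is zero when $M$ has finite Gorenstein dimension.
Our main result has no hypothesis on the ring or on the complexity.

\begin{thm}\label{A}
Let $M$ be an $R$-module with $0<\red_RM=r<\infty$, and put $\gamma=\max\{1,\gcurv_RM\}$.
Then there are real numbers $A,B>0$ such that
$$
A\gamma^n\le\beta_n^R(M)\le Bn^{r-1}\gamma^n\quad\text{for all }n\gg0,
$$
and $\gamma^d$ is rational for some integer $d>0$.
Consequently, the inequality $\cx_RM\le\red_RM$ holds if and only if $\gcurv_RM\le1$.
This is the case if $\gdim_RM<\infty$ or if $\ured_RM<\infty$.
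\end{thm}

The theorem contains both inequalities quoted above, and the exponent $r-1$ is optimal.
For modules over a Gorenstein ring it removes the finiteness assumption from the second of them.

Araya and Celikbas \cite[Question 2.2]{AC} ask whether $R$ must be a complete intersection when all of its modules have finite reducing projective dimension; see also \cite[Question 1.2]{CDKM}.
Such a ring is known to be AB \cite[Corollary 1.4]{AT} and Gorenstein \cite[Theorem 1.3]{CDKM}.
It is known to be a complete intersection if the reducing projective dimensions are at most two \cite[Theorem 1.4]{CDKM}.
Theorem \ref{A}, together with the Gorenstein criterion of \cite{CDKM}, answers the question in full.

\begin{cor}\label{B}
Put $t=\depth R$.
The following are equivalent.
\begin{enumerate}[\rm(1)]
\item
$R$ is a complete intersection.
\item
$\red_RM<\infty$ for all $R$-modules $M$.
\item
$\red_R(\tr\syz^tk)<\infty$.
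\item
$R$ is Gorenstein and $\red_Rk<\infty$.
\end{enumerate}
When they hold, $\codim R=\red_Rk=\red_R(\tr\syz^tk)=\sup\{\red_RM\mid M\in\mod R\}$.
\end{cor}

In particular, the residue field of every Gorenstein local ring that is not a complete intersection has infinite reducing projective dimension.
This gives a negative answer to \cite[Question 1.1]{CDKM2}, which asks whether $\red_Rk$ is always finite.

In view of Theorem \ref{A}, one may hope to drop reducible complexity from the equality of Araya and Takahashi, at least when $R$ is Gorenstein and $\ured_RM$ is finite.
We show that this is impossible: for modules of infinite projective dimension, every pair of finite values permitted by the inequality occurs.

\begin{thm}\label{C}
For each integer $c\ge1$ there is an artinian Gorenstein local ring $R$ with the following property.
For every integer $r\ge c$ there are $R$-modules $M$ and $N$ such that
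$$
\cx_RM=\cx_RN=c\quad\text{and}\quad\red_RM=\ured_RN=r.
$$
\end{thm}

Thus the finite reducing projective dimensions over a Gorenstein ring need not be bounded, a point left open in \cite[\S2]{CDKM2}.

Section \ref{s2} translates reducing sequences into exact triangles and proves a splitting lemma for them, which is our main new tool.
Section \ref{s3} contains the proofs of Theorem \ref{A} and Corollary \ref{B}, an application to Bass numbers, and two examples concerning sharpness.
Theorem \ref{C} is proved in Section \ref{s4}.

\section{Reducing sequences and exact triangles}\label{s2}

In this section, we attach an exact triangle to each step of a reducing sequence.
We then give a numerical condition under which the third term of such a triangle generates the first.

We denote by $\mod R$ the category of finitely generated $R$-modules, by $\syz$ the syzygy in a minimal free resolution, and by $\tr$ the Auslander transpose.
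The Betti and Bass numbers are $\beta_n^R(M)=\dim_k\Ext_R^n(M,k)$ and $\mu_R^n(M)=\dim_k\Ext_R^n(k,M)$.
We use the definitions of \cite[Definitions 2.5 and 3.1]{AT}.

\begin{dfn}\label{dred}
A {\em reducing sequence} of length $r\ge0$ of an $R$-module $M$ is a family
\begin{equation}\label{seq}
\{0\to M_{i-1}^{\oplus a_i}\to M_i\to\syz^{n_i}M_{i-1}^{\oplus b_i}\to0\}_{i=1}^r
\end{equation}
of exact sequences in $\mod R$, where $a_i,b_i>0$, $n_i\ge0$, $M_0=M$ and $\pd_RM_r<\infty$.
The {\em reducing projective dimension} $\red_RM$ is the infimum of the lengths of the reducing sequences of $M$.
Allowing only those with $a_i=b_i=1$ for all $i$, one obtains the {\em upper reducing projective dimension} $\ured_RM$.
\end{dfn}

In \cite{AC} the integers $n_i$ are required to be positive.
Finiteness in that sense implies finiteness in the present one, so Corollary \ref{B} answers \cite[Question 2.2]{AC} under either convention.

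Let $\D$ be the bounded derived category of $\mod R$, and set $\Ext_R^n(X,Y)=\Hom_\D(X,Y[n])$.
We write $\thick(X_1,\dots,X_s)$ for the smallest triangulated subcategory of $\D$ that contains $X_1,\dots,X_s$ and is closed under direct summands.
The complexes with homology of finite length form the subcategory $\Dfl=\thick(k)$.
Let $K$ be the Koszul complex on a minimal system of generators of $\m$, and let $e$ be the number of these generators.
Then $K\otimes_RX$ lies in $\Dfl\cap\thick(X)$ for all $X\in\D$.

\begin{dfn}
For a sequence $f=(f_n)$ of nonnegative real numbers, put $\rho(f)=\limsup_{n\to\infty}f_n^{1/n}$.
For $X\in\D$ and $Y\in\Dfl$, put
$$
h_n(X,Y)=\ell_R(\Ext_R^n(X,Y))<\infty,\qquad\rho(X,Y)=\limsup_{n\to\infty}h_n(X,Y)^{1/n}.
$$
The {\em curvature} of an $R$-module $M$ is $\curv_RM=\rho(M,k)$, and its {\em Gorenstein curvature} is $\gcurv_RM=\rho(M,K)$.
The {\em complexity} $\cx_RM$ is the infimum of the integers $c\ge0$ with $\beta_n^R(M)=O(n^{c-1})$.
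\end{dfn}

\begin{rem}\label{rcurv}
The curvature is always finite; it is zero if $\pd_RM<\infty$, and at least one otherwise \cite[Remark 4.2.3]{A}.
If $\gdim_RM<\infty$, then $\Ext_R^{\gg0}(M,R)=0$, and hence $\gcurv_RM=0$.
If $M$ is locally free on the punctured spectrum, then filtering $K$ by its terms gives
\begin{equation}\label{kos}
h_n(M,K)\le\textstyle\sum_{l=0}^e\binom el\ell_R(\Ext_R^{n+l}(M,R))\quad\text{for all }n>0.
\end{equation}
So a module of finite Gorenstein complexity in the sense of \cite[Definition 4.1]{AT} has Gorenstein curvature at most one.
\end{rem}

We record the standard estimates that will be needed.

\begin{lem}\label{basic}
Let $X\in\D$, $Y\in\Dfl$ and $X'\in\thick(R,X)$.
There are $\alpha>0$ and $w\ge0$ such that
$$
h_n(X',Y)\le\alpha\sum_{|l|\le w}h_{n+l}(X,Y),\qquad h_n(X,Y)\le\alpha\sum_{|l|\le w}h_{n+l}(X,k)
$$
for all $n\gg0$.
In particular, $\rho(X',Y)\le\rho(X,Y)\le\rho(X,k)$.
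\end{lem}

\begin{proof}
For fixed $X$ and $Y$, the objects $X'$ satisfying the first estimate for some $\alpha,w$ form a thick subcategory containing $R$ and $X$.
For fixed $X$, the objects $Y$ satisfying the second estimate for some $\alpha,w$ form a thick subcategory of $\Dfl$ containing $k$.
\end{proof}

The next lemma produces the triangles with which we shall work.

\begin{lem}\label{tri}
Let $0\to M^{\oplus a}\to N\to\syz^{d-1}M^{\oplus b}\to0$ be an exact sequence in $\mod R$ with $a,b,d>0$.
Put $X=K\otimes_RM$.
Then there is an exact triangle
$$
X^{\oplus b}\to X^{\oplus a}[d]\to C\to X^{\oplus b}[1]
$$
with $\thick(K,C)=\thick(K,K\otimes_RN)\subseteq\thick(K,X)$.
For all $Y\in\Dfl$ and $n\in\Z$ one has
\begin{align}
|b\,h_{n+d}(X,Y)-a\,h_n(X,Y)|&\le h_{n+d}(C,Y)+h_{n+d+1}(C,Y),\label{contra}\\
|a\,h_{n+d}(Y,X)-b\,h_n(Y,X)|&\le h_{n-1}(Y,C)+h_n(Y,C).\label{co}
\end{align}
\end{lem}

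\begin{proof}
Truncating a free resolution gives a morphism $M\to\syz^{d-1}M[d-1]$ whose cone is perfect.
The given sequence yields a morphism $\syz^{d-1}M^{\oplus b}[d-1]\to M^{\oplus a}[d]$ with cone $N[d]$.
Let $C'$ be the cone of the composite $M^{\oplus b}\to M^{\oplus a}[d]$.
By the octahedral axiom there is an exact triangle $P\to C'\to N[d]\to P[1]$ with $P$ perfect.
Put $C=K\otimes_RC'$.
Since $K\otimes_RP\in\thick(K)$, the first assertion follows.
The inequalities come from the exact sequences
\begin{gather*}
\Ext_R^{n+d}(C,Y)\to\Ext_R^n(X,Y)^{\oplus a}\to\Ext_R^{n+d}(X,Y)^{\oplus b}\to\Ext_R^{n+d+1}(C,Y),\\
\Ext_R^{n-1}(Y,C)\to\Ext_R^n(Y,X)^{\oplus b}\to\Ext_R^{n+d}(Y,X)^{\oplus a}\to\Ext_R^n(Y,C).\qedhere
\end{gather*}
\end{proof}

We now prove the splitting lemma.
Its proof begins by iterating the given morphism, as is done with exact sequences in \cite{B} and in the proof of \cite[Corollary 2.9]{AT}.
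The new point is that for $a\ne b$ the matrices of the iterates are so far from square that their rows or columns become dependent, unless $X$ has many self-extensions.

\begin{lem}\label{split}
Let $X^{\oplus b}\xrightarrow{\eta}X^{\oplus a}[d]\to C\to X^{\oplus b}[1]$ be an exact triangle in $\Dfl$ with $a,b,d>0$.
Suppose that
$$
h_{md}(X,X)<\max\{a/b,\,b/a\}^m
$$
for some integer $m>0$.
Then $X\in\thick(C)$.
\end{lem}

\begin{proof}
For $0\le l<m$, the direct sum of $a^lb^{m-l-1}$ copies of $\eta[ld]$ is a morphism
$$
X^{\oplus a^lb^{m-l}}[ld]\to X^{\oplus a^{l+1}b^{m-l-1}}[(l+1)d].
$$
Let $\zeta:X^{\oplus b^m}\to X^{\oplus a^m}[md]$ be the composite of these $m$ morphisms.
The octahedral axiom shows that $\cone\zeta\in\thick(C)$.
We regard $\zeta$ as a matrix with $a^m$ rows and $b^m$ columns, with entries in $E=\Ext_R^{md}(X,X)$.

Assume $a\ge b$.
The rows are elements of the $R$-module $E^{\oplus b^m}$, whose length is less than $a^m$.
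Hence the submodules generated by the first $0,1,\dots,a^m$ rows cannot form a strictly ascending chain.
So some row is an $R$-linear combination of the preceding ones.
Composing $\zeta$ with an automorphism of $X^{\oplus a^m}[md]$ given by a unitriangular matrix over $R$, we make this row zero without changing the isomorphism class of the cone.
Therefore $X[md]$ is a direct summand of $\cone\zeta$.

If $a<b$, the same argument applied to the columns produces a zero column.
Then $X[1]$ is a direct summand of $\cone\zeta$.
In both cases $X\in\thick(C)$.
\end{proof}

\section{Reducing projective dimension and curvature}\label{s3}

In this section, we estimate the Betti numbers of a module that has a reducing sequence.
We apply the result to Bass numbers and to complete intersections.

We begin with an elementary lemma.
Recurrences of this kind for Betti numbers are used in \cite[Theorem 3.6]{AT} and \cite[\S4]{CDKM}.

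\begin{lem}\label{num}
Let $f=(f_n)$ be a sequence of nonnegative real numbers with $\rho(f)<\infty$.
Let $d>0$ be an integer and $\theta>0$ a real number, and put $g_n=|f_{n+d}-\theta^df_n|$.
\begin{enumerate}[\rm(1)]
\item
Suppose $\rho(g)<\rho(f)$.
Then $f_n/\theta^n$ converges along each residue class modulo $d$, and at least one of the limits is positive.
In particular, $\rho(f)=\theta$.
\item
Let $\gamma>0$ satisfy $\rho(f)\le\gamma$, and let $s\ge0$ be an integer.
Suppose that $g_n=O(n^{s-1}\gamma^n)$ if $s>0$, and that $g_n=0$ for $n\gg0$ if $s=0$.
Then $f_n=O(n^s\gamma^n)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\sigma\ne\theta$ with $\rho(g)<\sigma<\rho(f)$, and put $u_n=f_n/\theta^n$.
Then $|u_{n+d}-u_n|=O((\sigma/\theta)^n)$.
If $\sigma>\theta$, summation gives $u_n=O((\sigma/\theta)^n)$, which contradicts $\sigma<\rho(f)$.
Hence $\sigma<\theta$, and $u_n$ converges along each residue class with error $O((\sigma/\theta)^n)$.
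If all the limits were zero, we would get the same contradiction.

(2) If $\theta\le\gamma$, then $f_{n+d}/\gamma^{n+d}\le f_n/\gamma^n+g_n/\gamma^{n+d}$, and summation gives the assertion.
If $\theta>\gamma$, then $f_n/\theta^n$ tends to zero, so that $f_n\le\sum_{m\ge0}\theta^{-(m+1)d}g_{n+md}$.
For $s=0$ this sum vanishes when $n\gg0$.
For $s>0$ and $n\gg0$ it is at most a constant multiple of $n^{s-1}\gamma^n\sum_{m\ge0}(1+md)^{s-1}(\gamma/\theta)^{md}$, and the last series converges.
\end{proof}

The following is a consequence of an inequality of Kimura \cite[Theorem 2.2]{K}, whose short proof we reproduce.

\begin{lem}\label{window}
Let $M$ be an $R$-module, and let $A,\gamma>0$ and $w\ge0$.
If $\sum_{|l|\le w}\beta_{n+l}^R(M)\ge A\gamma^n$ for all $n\gg0$, then there is $A'>0$ such that $\beta_n^R(M)\ge A'\gamma^n$ for all $n\gg0$.
\end{lem}

\begin{proof}
It is enough to find $\alpha>0$ with $\beta_n^R(M)\le\alpha\beta_{n+1}^R(M)$ for all $n\gg0$, since the given sum is then at most a constant multiple of $\beta_{n+w}^R(M)$.
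Passing to a high syzygy and factoring out a maximal $R$-regular sequence, we may assume $\depth R=0$.
Choose $s$ with $\m^s\cap\soc R=0$, and let $F$ be a minimal free resolution of $M$.
For $n\ge1$ the socle of $F_n$ is contained in $\syz^{n+1}M$, and it injects into $\syz^{n+1}M/\m^s\syz^{n+1}M$.
Hence $\beta_n^R(M)\le\ell_R(R/\m^s)\beta_{n+1}^R(M)$.
\end{proof}

Here is the precise form of our main result.

\begin{thm}\label{main}
Let $M$ be an $R$-module of infinite projective dimension that has a reducing sequence \eqref{seq} of length $r$.
Put $\gamma=\curv_RM$.
\begin{enumerate}[\rm(1)]
\item
One has $\gamma^{n_j+1}=a_j/b_j$ for some $1\le j\le r$.
\item
There are $A,B>0$ such that $A\gamma^n\le\beta_n^R(M)\le Bn^{r-1}\gamma^n$ for all $n\gg0$.
\item
If $\gamma>1$, then there are $A>0$ and $w\ge0$ such that $\sum_{|l|\le w}h_{n+l}(M,K)\ge A\gamma^n$ for all $n\gg0$.
\item
One has $\gamma=\max\{1,\gcurv_RM\}$.
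\end{enumerate}
\end{thm}

\begin{proof}
Put $X_i=K\otimes_RM_i$ and $d_i=n_i+1$.
Lemma \ref{tri} gives exact triangles
$$
X_{i-1}^{\oplus b_i}\to X_{i-1}^{\oplus a_i}[d_i]\to C_i\to X_{i-1}^{\oplus b_i}[1]\qquad(1\le i\le r)
$$
such that
\begin{equation}\label{chain}
\thick(K,C_i)=\thick(K,X_i)\subseteq\thick(K,X_{i-1})\subseteq\thick(R,M).
\end{equation}
As $\pd_RM_r<\infty$, we have $X_r\in\thick(K)$.
The tensor product of $K$ with a minimal free resolution of $M$ is a minimal complex, so
\begin{equation}\label{betti}
h_n(X_0,k)=\textstyle\sum_{l=0}^e\binom el\beta_{n-l}^R(M).
\end{equation}
Set $\gamma_i=\rho(X_i,k)$.
By Lemma \ref{basic} we have $\rho(C_i,k)=\gamma_i$ and $\gamma=\gamma_0\ge\gamma_1\ge\cdots\ge\gamma_r=0$.
Since $\gamma\ge1$, there is a unique $j$ with $\gamma=\gamma_{j-1}>\gamma_j$.
We put $X=X_{j-1}$.

(1) By \eqref{contra}, Lemma \ref{num}(1) applies to $f_n=h_n(X,k)$, $d=d_j$ and $\theta=(a_j/b_j)^{1/d_j}$.
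It shows that $\gamma^{d_j}=a_j/b_j$.
It also shows that $h_n(X,k)/\gamma^n$ is bounded, and has a positive limit along some residue class modulo $d_j$.

(2) As $X\in\thick(R,M)$, the positive limit just found and Lemma \ref{basic} provide $A>0$ and $w\ge0$ with $\sum_{|l|\le w}\beta_{n+l}^R(M)\ge A\gamma^n$ for all $n\gg0$.
The lower bound follows from Lemma \ref{window}.

For the upper bound, we show that $h_n(X_{i-1},k)=O(n^{r-i}\gamma^n)$ by descending induction on $1\le i\le r$.
If $i=r$, then $C_i$ is perfect and $h_n(C_i,k)=0$ for $n\gg0$.
If $i<r$, then the induction hypothesis, \eqref{chain} and Lemma \ref{basic} give $h_n(C_i,k)=O(n^{r-i-1}\gamma^n)$.
In either case the claim follows from \eqref{contra} and Lemma \ref{num}(2) with $s=r-i$, because $\gamma_{i-1}\le\gamma$.
Now take $i=1$ and use \eqref{betti}.

(3) Suppose that the assertion is false.
Then for each $m\ge1$ there is an integer $t_m\ge m$ such that $\sum_{|l|\le m}h_{t_m+l}(M,K)<\gamma^{t_m}/m$.
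For $Y\in\Dfl$ and $l\in\Z$ we set
$$
\varphi_l(Y)=\limsup_{m\to\infty}\frac{h_{t_m+l}(X,Y)}{\gamma^{t_m+l}},\qquad\varphi(Y)=\sup_{l\in\Z}\varphi_l(Y).
$$
As $h_n(X,k)=O(\gamma^n)$, Lemma \ref{basic} gives $h_n(X,Y)=O(\gamma^n)$, and so $\varphi(Y)$ is finite.
The function $\varphi$ is subadditive on exact triangles, does not increase on passing to direct summands, and satisfies $\varphi(Y[1])=\gamma\varphi(Y)$.
Hence
$$
\T=\{Y\in\Dfl\mid\varphi(Y)=0\}
$$
is a thick subcategory.
Since $X\in\thick(R,M)$, Lemma \ref{basic} and the choice of the $t_m$ show that $K\in\T$.
Thus $X_r\in\T$.

We claim that if $j\le i\le r$ and $X_i\in\T$, then $X_{i-1}\in\T$.
Indeed, $C_i\in\T$ by \eqref{chain}, and \eqref{co} reads
$$
|a_ih_{n+d_i}(X,X_{i-1})-b_ih_n(X,X_{i-1})|\le h_{n-1}(X,C_i)+h_n(X,C_i).
$$
Put $n=t_m+l$, divide by $\gamma^n$ and let $m\to\infty$.
The right-hand side tends to zero, whence $a_i\gamma^{d_i}\varphi_{l+d_i}(X_{i-1})=b_i\varphi_l(X_{i-1})$.
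Taking the supremum over $l$, we get
$$
a_i\gamma^{d_i}\varphi(X_{i-1})=b_i\varphi(X_{i-1}).
$$
This proves the claim unless $b_i/a_i=\gamma^{d_i}$.
In that case $b_i>a_i$.
On the other hand $a_j/b_j=\gamma^{d_j}>1$, so $i>j$.
Lemma \ref{basic} then gives $\rho(X_{i-1},X_{i-1})\le\gamma_{i-1}\le\gamma_j<\gamma$, and therefore
$$
h_{pd_i}(X_{i-1},X_{i-1})<\gamma^{pd_i}=(b_i/a_i)^p\quad\text{for all }p\gg0.
$$
By Lemma \ref{split} we obtain $X_{i-1}\in\thick(C_i)\subseteq\T$, and the claim is proved.

It follows that $X=X_{j-1}$ belongs to $\T$.
Thus, for $m$ large, one has $h_{t_m+l}(X,X)<\gamma^{t_m+l}$ for all $0\le l<d_j$.
One of these integers $t_m+l$ has the form $pd_j$ with $p>0$, and then $h_{pd_j}(X,X)<(a_j/b_j)^p$.
Using Lemma \ref{split} once more, we get $X\in\thick(C_j)$.
This yields $\gamma=\rho(X,k)\le\rho(C_j,k)=\gamma_j<\gamma$, a contradiction.

(4) Lemma \ref{basic} gives $\gcurv_RM\le\gamma$, which settles the case $\gamma=1$.
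If $\gamma>1$, then (3) gives $\gcurv_RM\ge\gamma$.
\end{proof}

We can now say exactly when reducing projective dimension bounds complexity.
The implication (2) $\Rightarrow$ (1) below is \cite[Corollary 4.3]{CDKM}.

\begin{cor}\label{ineq}
For an $R$-module $M$ with $\red_RM<\infty$ the following are equivalent.
$$
{\rm(1)}\ \cx_RM\le\red_RM.\qquad{\rm(2)}\ \cx_RM<\infty.\qquad{\rm(3)}\ \gcurv_RM\le1.
$$
They hold if $\gdim_RM<\infty$ or if $\ured_RM<\infty$.
In particular, $\cx_RM\le\red_RM$ for every module $M$ over a Gorenstein local ring $R$.
\end{cor}

\begin{proof}
All three conditions hold when $\pd_RM<\infty$, so assume $\pd_RM=\infty$.
Clearly (1) implies (2).
If (2) holds, then $\gcurv_RM\le\curv_RM\le1$.
If (3) holds, then parts (4) and (2) of Theorem \ref{main}, applied to a reducing sequence of minimal length, give (1).
When $\gdim_RM<\infty$, condition (3) holds by Remark \ref{rcurv}.
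When $\ured_RM<\infty$, Theorem \ref{main}(1) applied to a reducing sequence with all $a_i=b_i=1$ shows that $\curv_RM=1$, and (3) holds again.
\end{proof}

Theorem \ref{A} is contained in Theorem \ref{main} and Corollary \ref{ineq}.

To treat the residue field, we recall two facts.
First, if $\cx_Rk<\infty$, then $R$ is a complete intersection by a theorem of Gulliksen; see \cite[Theorem 8.1.2]{A}.
Second, over a complete intersection every module $M$ satisfies $\cx_RM\le\cx_Rk=\codim R$ and has reducible complexity \cite[Proposition 2.2]{B}.
Hence \cite[Theorem 3.6]{AT} and Corollary \ref{ineq} give, for such a ring,
\begin{equation}\tag{$\ast$}\label{ci}
\red_RM=\ured_RM=\cx_RM\le\cx_Rk=\codim R.
\end{equation}

\begin{cor}\label{bass}
Suppose that $\red_Rk<\infty$ and that $R$ is not a complete intersection.
Then $\gamma=\curv_Rk>1$, and there is $A>0$ such that $\mu_R^n(R)\ge A\gamma^n$ for all $n\gg0$.
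\end{cor}

\begin{proof}
We have $\cx_Rk=\infty$, so $\gamma>1$ by Theorem \ref{main}(2).
By Theorem \ref{main}(3) and \eqref{kos}, there are $A'>0$ and $w\ge0$ with $\sum_{|l|\le w}\mu_R^{n+l}(R)\ge A'\gamma^n$ for all $n\gg0$.
The Bass numbers of $R$ are the ranks of the terms in a minimal free resolution of a normalized dualizing complex of the completion $\widehat R$.
Up to a shift and in high degrees, they are therefore the Betti numbers of an $\widehat R$-module.
Now apply Lemma \ref{window}.
\end{proof}

\begin{rem}
Jorgensen and Leuschke \cite{JL}, following Huneke, ask whether the Betti numbers of the canonical module of a non-Gorenstein Cohen--Macaulay local ring grow exponentially; see \cite{K} for recent progress.
Corollary \ref{bass} confirms this when $\red_Rk<\infty$.
It does not decide the related question in \cite[Remark 4.5]{AT}, whether $R$ is Gorenstein when $k$ has finite upper reducing Gorenstein dimension.
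\end{rem}

\begin{proof}[Proof of Corollary \ref{B}]
By \eqref{ci}, condition (1) implies (2) and (4).
Trivially (2) implies (3).
If (4) holds, then $\cx_Rk<\infty$ by Corollary \ref{ineq}, and (1) follows.

Assume (3), and put $L=\syz^tk$.
By \cite[Theorem 3.12]{CDKM}, the ring $R$ is Gorenstein as soon as $\tr\syz^nk$ has finite reducing Gorenstein dimension for some $n\ge t$.
This invariant is defined as in Definition \ref{dred} with $\gdim$ in place of $\pd$, so it is at most the reducing projective dimension.
Thus $R$ is Gorenstein, and $\cx_R(\tr L)<\infty$ by Corollary \ref{ineq}.
The functor $\RHom_R(-,R)$ sends $k$ to $k[-t]$ and the maximal Cohen--Macaulay module $L$ to $L^\ast=\Hom_R(L,R)$.
From $k\in\thick(R,L)$ we therefore get $k\in\thick(R,L^\ast)$.
Up to free summands $L^\ast$ is a second syzygy of $\tr L$, whence $k\in\thick(R,\tr L)$.
Lemma \ref{basic} now gives $\cx_Rk\le\cx_R(\tr L)<\infty$, and (1) follows.
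This inequality and \eqref{ci} also prove the last assertion.
\end{proof}

The exponent in Theorem \ref{A} cannot be lowered for any $r$ and any integral value of $\gamma$.

\begin{ex}
Let $k$ be a field and $r,s\ge1$.
Put $S=k[x_1,\dots,x_s]/(x_1,\dots,x_s)^2$, $R=S^{\otimes r}$ and $M_i=S^{\otimes i}\otimes k^{\otimes(r-i)}$, with tensor products over $k$.
The exact sequence $0\to k^{\oplus s}\to S\to k\to0$ induces a reducing sequence $\{0\to M_{i-1}^{\oplus s}\to M_i\to M_{i-1}\to0\}_{i=1}^r$ of the $R$-module $k$.
One has $\beta_n^R(k)=\binom{n+r-1}{r-1}s^n$.
Hence $\red_Rk=r$ by Theorem \ref{main}(2), and the upper bound is attained with $\gamma=s$.
\end{ex}

Finiteness of Gorenstein dimension cannot be added to the equivalent conditions of Corollary \ref{ineq}, even when $\ured_RM=1$.

\begin{ex}
Let $k$ be a field of characteristic different from $2$, and put
$$
S=k[x,y,z,t]/(x^2,y^2,z^2,xt,yt,zt,t^2+yz),\qquad D=(D_{ij})=\begin{pmatrix}t+x&y\\z&t-x\end{pmatrix}.
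$$
Then $S$ has basis $1,x,y,z,t,xy,xz,yz$, and $D^2=0$.
The six products of the columns of $D$ with $x,y,z$ span the degree two part of $S^{\oplus2}$.
So $D$ has rank $8$ on the $16$-dimensional space $S^{\oplus2}$, and its kernel equals its image.

The four entries of $D$ form a basis of the linear forms.
We can thus define an $S$-module $W$ with basis $e_1,e_2,f_1,f_2$ by $D_{ij}e_l=\delta_{il}f_j$ and $D_{ij}f_l=0$.
Consider the element of $W^{\oplus2}$ whose $j$th component is $\sum_l\alpha_{lj}e_l$.
The $i$th component of its image under $D$ is $\sum_j\alpha_{ij}f_j$, while that of its image under the transposed matrix is $(\alpha_{11}+\alpha_{22})f_i$.
Hence on the $8$-dimensional space $W^{\oplus2}$ the matrix $D$ has rank $4$, and its transpose has rank $1$.

Let $R=S\ltimes W$, and let $M$ be the cokernel of $D$ on $R^{\oplus2}$.
The complex $\cdots\xrightarrow{D}R^{\oplus2}\xrightarrow{D}R^{\oplus2}\xrightarrow{D}\cdots$ is exact, and its dual is nowhere exact.
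So there is an exact sequence $0\to M\to R^{\oplus2}\to M\to0$, and $\cx_RM=\ured_RM=1$.
However, $\Ext_R^n(M,R)\ne0$ for all $n>0$, and $\gdim_RM=\infty$.
\end{ex}

\section{The gap between reducing projective dimension and complexity}\label{s4}

In this section, we prove Theorem \ref{C}.
We first establish a lower bound for reducing projective dimension that is independent of complexity, and then construct modules to which it applies.

\begin{lem}\label{spike}
For all integers $r,p\ge0$ there is a constant $\kappa(r,p)$ with the following property.
Let $R$ be artinian.
Let $(H_i)_{i\in\Z}$ be additive functors from $\mod R$ to finite-dimensional vector spaces that vanish on $R$ and take short exact sequences to long exact homology sequences.
Let $M$ be an $R$-module with $\red_RM\le r$, and suppose that $\dim H_i(M)\le B$ for all but at most $p$ integers $i$.
Then $\dim H_i(M)\le\kappa(r,p)B$ for all $i\in\Z$.
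\end{lem}

\begin{proof}
Define $\kappa(0,p)=0$ and $\kappa(r,p)=1+2p\,\kappa(r-1,2p)$.
We use induction on $r$.
If $\red_RM=0$, then $M$ is free and all $H_i(M)$ vanish.
Otherwise there is an exact sequence $0\to M^{\oplus a}\to N\to\syz^{d-1}M^{\oplus b}\to0$ with $a,b,d>0$ and $\red_RN\le r-1$.
As $H_i(\syz M)\cong H_{i+1}(M)$, it induces exact sequences
$$
H_{i+1}(N)\to H_{i+d}(M)^{\oplus b}\to H_i(M)^{\oplus a}\to H_i(N)\to H_{i+d-1}(M)^{\oplus b}.
$$
Put $f_i=\dim H_i(M)$ and $\kappa=\kappa(r-1,2p)$.
The last three terms show that $\dim H_i(N)\le(a+b)B$ with at most $2p$ exceptions.
By induction, $\dim H_i(N)\le\kappa(a+b)B$ for all $i$.
The first four terms now give $|af_i-bf_{i+d}|\le\kappa(a+b)B$ for all $i$.

If $a\ge b$, then $f_i\le f_{i+d}+2\kappa B$ for all $i$.
One of the $p+1$ numbers $f_i,f_{i+d},\dots,f_{i+pd}$ is at most $B$, and so $f_i\le(1+2p\kappa)B$.
If $a<b$, then $f_i\le f_{i-d}+2\kappa B$ for all $i$, and we argue in the same way with $f_i,f_{i-d},\dots,f_{i-pd}$.
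\end{proof}

Let $Q$ be an artinian Gorenstein local ring.
Recall from \cite{Bu} that taking the cokernel of $\partial_1$ gives a triangle equivalence from the homotopy category of acyclic complexes of finitely generated free $Q$-modules to the stable category of $\mod Q$.
If a complex $E$ corresponds to a module $L$, the Tate homology of $L$ with coefficients in a module $T$ is $\ttor_i^Q(L,T)=\mathrm{H}_i(E\otimes_QT)$.
The functors $\ttor_i^Q(-,T)$ vanish on free modules and take short exact sequences to long exact sequences.

The construction below borrows two ideas.
Differentials that involve the powers of a scalar of infinite order go back to Gasharov and Peeva \cite{GP}.
Testing them against a module that singles out one power is due to Jorgensen and \c{S}ega \cite{JS}.

\begin{prop}\label{constr}
Let $k$ be a field containing an element $q\ne0$ of infinite multiplicative order.
There are an artinian Gorenstein local $k$-algebra $Q$ with residue field $k$, and $Q$-modules $T$ and $L_0=0,L_1,L_2,\dots$, such that the following hold for all $n\ge1$.
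\begin{enumerate}[\rm(1)]
\item
All Betti numbers of $L_n$ are equal to $2n$.
\item
There is an exact sequence $0\to L_n\to L_{n-1}^{\oplus2}\oplus P\to L_n\to0$ with $P$ free.
\item
The $k$-dimension of $\ttor_i^Q(L_n,T)$ is $2n+2$ for $i=-1,0$, and is $4$ for all other $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Put
$$
S=k[u,v,x,y]/(u^2,\,v^2,\,x^2,\,xy,\,y^2,\,x(u+v),\,y(u+qv)),\qquad Q=S\ltimes\Hom_k(S,k).
$$
Being the trivial extension of an artinian local ring by its canonical module, $Q$ is Gorenstein.
As a module over $U=k[u,v]/(u^2,v^2)$, the ring $S$ is isomorphic to $U\oplus U/(u+v)\oplus U/(u+qv)$.
Hence $S$ is free over each of the self-injective rings $k[u]/(u^2)$ and $k[v]/(v^2)$, and so are $\Hom_k(S,k)$ and $Q$.
It follows that $(0:_Qu)=uQ$ and $(0:_Qv)=vQ$.

Set $w_j=u$ for odd $j$ and $w_j=v$ for even $j$, and set $z_{j,i}=x+q^{(-1)^ji}y$.
For integers $p$ and $n\ge0$, let $F(p,n)$ have in each degree $i\in\Z$ the free $Q$-module with basis $e_p,\dots,e_{p+n-1}$, and define
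$$
\partial_i(e_p)=w_pe_p,\qquad\partial_i(e_{j+1})=w_{j+1}e_{j+1}+z_{j,i}e_j\quad(p\le j\le p+n-2).
$$
We have $w_j^2=0$, $(x,y)^2=0$ and
$$
w_{j+1}z_{j,i}+w_jz_{j,i+1}=
\begin{cases}
x(u+v)+q^{-i-1}y(u+qv)=0&\text{if $j$ is odd},\\
x(u+v)+q^iy(u+qv)=0&\text{if $j$ is even}.
\end{cases}
$$
Thus $\partial_i\partial_{i+1}=0$.
The complex $F(p,n)$ is an iterated extension of the acyclic complexes $F(j,1)$, so it is acyclic.
Up to renaming the basis, it depends only on $n$ and the parity of $p$.
Put $E_n=F(1,n)\oplus F(2,n)$, and let $L_n$ be the cokernel of $\partial_1$ on $E_n$.

(1) This holds because $E_n$ is minimal and acyclic, of rank $2n$ in each degree.

(2) The first basis vectors of the two summands of $E_n$ span a subcomplex, and the last basis vectors give a quotient complex.
In each case the two indices have opposite parities.
We obtain degreewise split exact sequences
$$
0\to E_1\xrightarrow{\iota}E_n\to E_{n-1}\to0,\qquad0\to E_{n-1}\to E_n\xrightarrow{\pi}E_1\to0.
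$$
Their connecting morphisms $\delta:E_{n-1}\to E_1[1]$ and $\delta':E_1\to E_{n-1}[1]$ are given by matrices with entries in $(x,y)$.
The differential of $E_1$ is the same in all degrees, so multiplication by $(-1)^i$ in degree $i$ is an isomorphism $\sigma:E_1\to E_1[1]$.
Consider the morphism $\eta=\iota[1]\circ\sigma\pi:E_n\to E_n[1]$.
Both $\sigma\pi$ and $\iota[1]$ have cone $E_{n-1}[1]$.
The octahedral axiom gives an exact triangle
$$
E_{n-1}[1]\to\cone\eta\to E_{n-1}[1]\to E_{n-1}[2]
$$
whose last morphism is $\pm(\delta'\sigma^{-1}\delta)[1]$.
This morphism is zero, since $(x,y)^2=0$.
Hence $\cone\eta\cong E_{n-1}^{\oplus2}[1]$.
The morphism $\eta$ thus corresponds to an extension $0\to L_n\to N\to L_n\to0$ in which $N$ is stably isomorphic to $L_{n-1}^{\oplus2}$.
The module $L_{n-1}$ is the image of a differential in a minimal complex, so it is killed by $\soc Q$ and has no nonzero free summand.
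By the Krull--Schmidt theorem, $N\cong L_{n-1}^{\oplus2}\oplus P$ with $P$ free.

(3) Let $T=k[\varepsilon]/(\varepsilon^2)$.
We make it a $Q$-module through $Q\to S\to T$, where $u,v\mapsto0$, $x\mapsto\varepsilon$ and $y\mapsto-\varepsilon$.
Then $w_j$ acts as zero, and $z_{j,i}$ acts as $(1-q^{\pm i})\varepsilon$.
Each term of $F(p,n)\otimes_QT$ has dimension $2n$.
Its $i$th differential is zero for $i=0$, and has rank $n-1$ over $k$ for $i\ne0$.
So its $i$th homology has dimension $n+1$ for $i=-1,0$, and dimension $2$ otherwise.
Adding the contributions of $p=1$ and $p=2$ proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Take $Q$, $T$ and $L_n$ as in Proposition \ref{constr}, for instance with $k=\mathbb{Q}$ and $q=2$.
Put $V=k[t_1,\dots,t_{c-1}]/(t_1^2,\dots,t_{c-1}^2)$ and $R=Q\otimes_kV$.
This is an artinian Gorenstein local ring, free over $Q$.
We regard $Q$-modules as $R$-modules on which the $t_l$ act as zero.

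Fix $r\ge c$.
Restriction of scalars to $Q$, followed by $\ttor_i^Q(-,T)$, defines functors $H_i$ on $\mod R$ as in Lemma \ref{spike}.
Choose $n\ge1$ with $2n+2>4\kappa(r,2)$.
That lemma and Proposition \ref{constr}(3) show that
$$
\ured_RL_n\ge\red_RL_n>r.
$$

Taking direct sums of the sequences in Proposition \ref{constr}(2) and of split sequences of free $Q$-modules, we obtain exact sequences
$$
\{0\to M_{i-1}\to M_i\to M_{i-1}\to0\}_{i=1}^n,
$$
where $M_0=L_n$, and $M_i$ is the direct sum of $L_{n-i}^{\oplus2^i}$ and a free $Q$-module.
A minimal $R$-free resolution of $M_i$ is the tensor product of a minimal $Q$-free resolution of $M_i$ and a minimal $V$-free resolution of $k$.
The latter has Poincar\'e series $(1-z)^{-(c-1)}$.
By Proposition \ref{constr}(1), we get $\cx_RM_i=c$ for all $0\le i<n$.

Put $Q_l=R/(t_{l+1},\dots,t_{c-1})$, so that $Q_0=Q$ and $Q_{c-1}=R$.
The exact sequences $0\to Q_{l-1}\to Q_l\to Q_{l-1}\to0$ show that the free $Q$-module $M_n$ satisfies $\ured_RM_n\le c-1$.
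Hence $\ured_RM_{n-1}\le c$, and Corollary \ref{ineq} yields $\red_RM_{n-1}=\ured_RM_{n-1}=c$.

Let $\nu$ be either $\red_R$ or $\ured_R$.
We have shown that $\nu(M_0)>r$ and $\nu(M_{n-1})=c\le r$.
Let $i$ be the least index with $\nu(M_i)\le r$; then $1\le i\le n-1$.
By definition $r<\nu(M_{i-1})\le\nu(M_i)+1$.
Therefore $\nu(M_i)=r$, while $\cx_RM_i=c$.
\end{proof}

\end{document}
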